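# The threshold for approximately counting four-cycles with sublinearly many queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many queries are needed to estimate the number $t$ of four-cycles in a graph with $m$ edges, given degree, neighbor and pair queries and uniform edge samples. In terms of $m$ and $t$, the best previous bound is $O^*(m^2/t)$, which is sublinear only when $t\gg m$.

We show that the true threshold is $t=m^{1/3}$. We give an algorithm that computes a $(1\pm\epsilon)$-approximation of $t$ with
$$O^*\!\left(\min\left\{m,\ \frac{m^{4/3}}{t}+\frac{m}{t^{3/8}}\right\}\right)$$
expected queries. It works on every graph and needs no prior estimate of $t$.

We also prove that this bound is optimal, up to polylogarithmic factors, for every $t\le m^{8/11}$. All three of its terms occur in this range. In particular, the $O^*(m/\sqrt t)$ space bound recently obtained for graph streams cannot be matched in the query model.

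## 1 Introduction

The four-cycle is the simplest cyclic pattern after the triangle. In bipartite networks, where it is called a butterfly, it takes over the role of the triangle as the basic measure of clustering.

A long line of work estimates subgraph counts while querying only a small part of the graph. Essentially optimal bounds are known for edges [GR08], stars [GRS11, ABG+18], triangles [ELRS17], cliques [ERS20] and odd cycles [AKK19]. For example, triangles can be counted with sublinearly many queries once there are substantially more than $\sqrt m$ of them.

For four-cycles, even the corresponding threshold was unknown. The general algorithm of Assadi, Kapralov and Khanna [AKK19] uses $O^*(m^2/t)$ queries, where $O^*$ hides factors of $\mathrm{poly}(\log m,1/\epsilon)$. It gives no saving unless $t\gg m$. For bipartite graphs, Luo et al. [LSZ+26] obtain $O^*(w\sqrt m/t+m/t^{1/4})$, where the number $w$ of two-edge paths can be as large as $\Theta(m^2)$. In the other direction, hiding a copy of $K_{2,\Theta(\sqrt t)}$ gives a lower bound of $\Omega(m/\sqrt t)$. Lüderssen, Neumann and Peng [LNP26] showed that $m/\sqrt t$ is the right space bound for multi-pass streaming.

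### 1.1 Our Contribution

Our main result is the following algorithm.

**Theorem 1.1 (Approximate four-cycle counting).** There is an algorithm that, given augmented query access to a graph $G$, its number of edges $m$, and $\epsilon\in(0,1/2]$, outputs $\hat t\in(1\pm\epsilon)t$ with probability $1-O(m^{-2})$. Its expected number of queries is
$$O^*\!\left(\min\left\{m,\ \frac{m^{4/3}}{t}+\frac{m}{t^{3/8}}\right\}\right).$$

This improves on [AKK19] for all $m^{1/3}\ll t\ll m^{8/5}$. It improves both terms of the query bound of [LSZ+26] whenever $w\gg m^{5/6}$, and so on all connected graphs. The theorem concerns queries. The computation between queries takes polynomial time, and we do not claim that it is sublinear.

**Optimality of the bound.** We write $\Omega^*$ for a lower bound up to a polylogarithmic factor.

**Theorem 1.2.** Fix $\delta>0$, let $m$ be sufficiently large, and let $1\le t\le m^{1-\delta}$. Suppose an algorithm is given the numbers of vertices and edges, and on every graph estimates the number of four-cycles within a factor $1\pm\frac12$ with probability at least $2/3$. Then on some bipartite graph with $\Theta(m)$ edges and $\Theta(t)$ four-cycles, its expected number of queries is
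$$\Omega\!\left(\min\left\{m,\frac{m^{4/3}}t\right\}\right)\ \text{ if } t\le m^{8/15},\qquad \Omega^*\!\left(\min\left\{\frac m{t^{3/8}},\frac{m^{4/3}}{t^{5/6}}\right\}\right)\ \text{ if } t\ge m^{8/15}.$$

**Corollary 1.3 (The sublinear threshold).** Estimating $t$ requires $\Omega(m)$ queries when $t\le m^{1/3}$. It takes $O^*(m^{1-\delta}+m^{7/8})$ queries when $t\ge m^{1/3+\delta}$.

The two theorems match for $t\le m^{8/11}$. For larger $t$ we do not determine the complexity, although Theorem 1.2 still excludes $O^*(m/\sqrt t)$ up to $t=m^{1-\delta}$.

| Range of $t$ | Previous bound in $m,t$ | Our results |
|---|---|---|
| $t\le m^{1/3}$ | $O^*(m)$ | $\Theta^*(m)$ |
| $m^{1/3}\le t\le m^{8/15}$ | $O^*(m)$ | $\Theta^*(m^{4/3}/t)$ |
| $m^{8/15}\le t\le m^{8/11}$ | $O^*(m)$ | $\Theta^*(m/t^{3/8})$ |
| $m^{8/11}\le t\le m^{8/5}$ | $O^*(\min\{m,m^2/t\})$ | $O^*(m/t^{3/8})$ |

### 1.2 Overview of the algorithm and lower bounds

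#### 1.2.1 The algorithm

Suppose we can afford $m/g$ queries. Call an edge *heavy* if it lies in many more than $t/g$ four-cycles. Heavy edges are few, so almost every cycle contains at most one.

**Cycles without a heavy edge.** We sample vertices, and then sample edges at those vertices, so that each edge is seen with probability about $1/g$. A cycle is found when two of the resulting stars share two leaves. If $g\le t^{3/8}$, then for almost every such cycle, one of $O(\log^2 m)$ choices of sampling rates isolates it from all other cycles.

**Cycles with one heavy edge.** Sampling is unlikely to hit the heavy edge. Instead, we sample the other three edges and close the path with a pair query. There are too many sampled paths to try them all. However, the ends of a heavy edge are joined by many disjoint three-edge paths, and this can be tested within the sample. Lemma 3.3 shows that few paths join such pairs of vertices. This lemma gives the term $m^{4/3}/t$.

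**Counting.** The algorithm never decides which edges are heavy or which rates suit a cycle. When it finds a cycle, it repeats the experiment with that cycle forced into the sample, and measures how often the cycle is returned. This gives the weight of the cycle in the estimate.

#### 1.2.2 The lower bounds

The incidence graph of a projective plane has no four-cycles, but each added point-line edge creates $\Theta(m^{1/3})$ of them. Hiding a few such edges gives the first bound.

For the second bound we plant $K_{y,y}$, with $y\approx t^{1/4}$, in a random regular graph without four-cycles. An algorithm making nearly $m/y^{3/2}$ queries sees nearly $\sqrt y$ planted edges, so we cannot argue that it misses the planted subgraph. Instead, we sum over the forests that it might have seen inside that subgraph. A percolation argument shows that this sum accounts for almost the entire probability of a typical transcript.

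### 1.3 Additional related work

**Subgraph counting with queries.** The bound of [AKK19] is optimal for the more general problem of estimating join sizes. Biswas, Eden and Rubinfeld [BER21] refine it for subgraphs and prove lower bounds for patterns whose decomposition contains an odd cycle. Eden, Levi, Ron and Rubinfeld [ELRR25] count Hamiltonian patterns without edge samples. Their bound for four-cycles also contains the term $m^2/t$.

**Four-cycles in streams.** The space bound for arbitrary-order streams was reduced from $m/t^{1/4}$ [MV20] to $m/t^{1/3}$ [Vor20] and then to $m/\sqrt t$ [LNP26]. That most four-cycles have at most one heavy edge was observed by McGregor and Vorotnikova [MV20]. Choosing different sampling rates for different cycles, with a separate treatment of cycles having one heavy edge, appears in [LNP26]. That algorithm collects induced subgraphs and compares every edge of the stream with its sample, and neither step is affordable with queries. In adjacency-list streams, Kallaugher et al. [KMPV19] also encounter the exponent $3/8$ and use four-cycle-free graphs for lower bounds.

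**Sampling techniques.** Sampling vertices and then incident edges is used for triangles in [KP17, JK21]. Our weighting of sampled cycles is in the spirit of the coverage estimator of Karp, Luby and Madras [KLM89]. Claim 4.1 uses the switching method of McKay and Wormald [MW90].

### 1.4 Organization

Section 2 fixes the model and notation. Section 3 proves Theorem 1.1, and Section 4 proves Theorem 1.2. Two auxiliary claims are proved in Appendix A.

## 2 Preliminaries

### 2.1 The augmented query model

The input is a simple graph with arbitrarily ordered adjacency lists. A **degree query** returns $\deg(v)$. A **neighbor query** returns a specified entry in the list of $v$. A **pair query** tells whether two vertices are adjacent. An **edge sample** returns an independent uniformly random edge.

### 2.2 Notations and useful inequalities

A *3-path* is a tuple $(a,b,c,d)$ of distinct vertices such that $ab,bc,cd$ are edges. It is an *ordered cycle* if $da$ is also an edge. Each four-cycle has eight orderings.

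Let $t(v)$ and $t(e)$ be the numbers of four-cycles containing a vertex $v$ and an edge $e$. For $u\ne v$, let $\operatorname{cod}(u,v)$ be the number of common neighbors. Write $z_+=\max\{z,0\}$. We have $t\le m^2$, and
$$\sum_v t(v)=\sum_e t(e)=4t,\qquad t(v)=\sum_{u\ne v}\binom{\operatorname{cod}(u,v)}2,\qquad \sum_{\{u,v\}}\binom{\operatorname{cod}(u,v)}2=2t.$$
In particular, all codegrees are at most $2\sqrt t$ when $t\ge1$. For integers $x\ge0$ we use $(x-1)_+^2\le 2\binom x2$ and $x\le1+\binom x2$.

We write $X\lesssim Y$ if $X\le(\log m/\epsilon)^{O(1)}Y$ with an absolute exponent. Logarithms are binary, and we assume $m\ge4$.

## 3 The Four-Cycles Approximation Algorithm

We first give an algorithm that receives a guess $\tilde t$ for $t$, and remove the guess in Section 3.5. Let $g$ be the largest power of two not exceeding $\min\{\tilde t^{3/8},\tilde t/m^{1/3}\}$, and assume $g\ge2$. Set
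$$\ell=\lceil2\log(2m)\rceil,\qquad \theta=7\tilde t/g\ \ge\ 7m^{1/3}.$$
The guess is *accurate* if $\tilde t\in[t/8,t]$. In that case $g\le t^{3/8}$.

### 3.1 Preliminaries for four-cycle counting

The following notions are used only in the analysis, and only for accurate guesses.

**Definition 3.1 (Heavy edges and narrow cycles).** Let $\tau=100\ell t/(\epsilon^2g)$. An edge $e$ is *heavy* if $t(e)>\tau$. A four-cycle is *narrow* if both of its pairs of opposite vertices have codegree at most $1/\epsilon$. Let $\mu(v)=t(v)/(4t)$.

**Claim 3.2.** All but $O(\epsilon t)$ four-cycles are *typical*, meaning that they have both of the following properties.

(i) For every ordering $(a,b,c,d)$, with $x=\operatorname{cod}(a,c)$ and $y=\operatorname{cod}(b,d)$,
$$\mu(a)\mu(c)\lesssim \frac{x^2}t,\quad \mu(a)\mu(b)\lesssim \frac{t(ab)}t,\quad xy\lesssim\sqrt t,\quad \mu(b)\,x\lesssim1,\quad \mu(c)\,t(ad)\lesssim x. \tag{1}$$

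(ii) The cycle has at most one heavy edge. If it has a heavy edge $e$, then it is narrow, and the ends of $e$ are joined by at least $\epsilon t(e)/8$ internally vertex-disjoint 3-paths.

*Proof.* Let $C$ be a uniformly random ordered cycle. For a set $U$ of positions, let $P(C_U)$ be the fraction of ordered cycles that agree with $C$ on $U$. For disjoint $U,V$,
$$\mathbb E\left[\frac{P(C_U)P(C_V)}{P(C_{U\cup V})}\right]\le1.$$
By Markov's inequality, for all but $O(\epsilon t)$ cycles, all these ratios are at most $1/\epsilon$ in all eight orderings. The inequalities (1) follow by substituting
$$P(a)=\mu(a),\quad P(a,b)=\frac{t(ab)}{8t},\quad P(a,c)=\frac{x(x-1)}{8t},\quad P(a,b,c)=\frac{x-1}{8t},\quad P(a,b,c,d)=\frac1{8t}.$$

For (ii), the number of heavy edges is $h\le4t/\tau\le\epsilon^2\sqrt t$. At most $h^2$ cycles have two opposite heavy edges. For an unordered vertex pair $I$, let $x_I$ be its codegree, and let $w_I$ count the two-edge paths joining it whose edges are both heavy. A closed four-step walk is determined by its first and third directed edges, so $\sum_I w_I^2\le2h^2$. By Cauchy–Schwarz, the number of cycles with two adjacent heavy edges is at most
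$$\sum_I w_I(x_I-1)_+\le\sqrt{2h^2\cdot4t}.$$
Hence the number $t_2$ of cycles with at least two heavy edges satisfies $t_2\le4\epsilon^2t$.

Next let $z_I$ count the two-edge paths joining $I$ that contain a heavy edge. Then $\sum_I\binom{z_I}2\le2t_2$. The number of cycles that have a heavy edge and are not narrow is at most
$$\sum_{I:\,x_I>1/\epsilon}z_I(x_I-1)\le\sum_{I:\,x_I>1/\epsilon}(x_I-1)+\sum_I(z_I-1)_+(x_I-1)_+\le4\epsilon t+\sqrt{4t_2\cdot4t}\le12\epsilon t.$$
Consequently, the heavy edges $e$ that lie in fewer than $t(e)/2$ narrow cycles together lie in only $O(\epsilon t)$ cycles.

For any other heavy edge $e$, the narrow cycles give at least $t(e)/2$ 3-paths between its ends. Each vertex is internal to at most $2/\epsilon$ of them. A greedy choice gives at least $\epsilon t(e)/8$ internally disjoint paths. ∎

Call an ordered pair $(a,d)$ *$\theta$-rich* if at least $\theta$ 3-paths lead from $a$ to $d$. The next lemma will bound the number of pair queries.

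**Lemma 3.3 (Few paths have rich ends).** In every graph, and for every $\theta\ge7m^{1/3}$, the number of 3-paths whose ends are $\theta$-rich is $O(m^{4/3}+mt/\theta)$.

*Proof.* We show that the number of $\theta$-rich pairs is
$$O\!\left(\frac{m^2}{\theta^3}+\frac m\theta+\frac{mt}{\theta^2}\right). \tag{2}$$
A pair is joined by at most $2m$ 3-paths. Applying (2) to $\theta,2\theta,4\theta,\dots$ then bounds the number of paths by $O(m^2/\theta^2+m\log m+mt/\theta)$, as required.

*Pairs with an end in many cycles.* Let $(a,d)$ be rich, with $t(a)\ge\theta/20$. Summing over the neighbors $c\ne a$ of $d$ gives
$$\theta\le\sum_c\operatorname{cod}(a,c)\le\deg(d)+\sqrt{2t(a)\deg(d)}.$$
Thus $\deg(d)\ge\theta^2/(40t(a))$, and there are at most $80m\,t(a)/\theta^2$ choices of $d$. Summing over $a$ gives $O(mt/\theta^2)$ pairs. The case $t(d)\ge\theta/20$ is symmetric.

*The remaining pairs.* Call an edge *free* if it lies in no four-cycle. Call a 3-path *clean* if its first and last edges are free. At most $2t(a)$ edges at $a$ are not free. The number of 3-paths from $a$ to $d$ that start with such an edge $ab$ is therefore at most
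$$\sum_b\operatorname{cod}(b,d)\le2t(a)+t(d).$$
The symmetric bound holds at $d$. So a rich pair with $t(a),t(d)<\theta/20$ is joined by at least $\theta/2$ clean paths.

Call $d$ a *partner* of $a$ if at least $\theta/2$ clean paths join them. These paths have distinct second vertices and distinct third vertices, since otherwise a free edge would lie in a four-cycle. Both ends therefore have degree at least $\theta/2$. There are at most $4m/\theta$ vertices of such degree.

Let $A$ be the set of vertices with more than $80m/\theta^2$ partners. Vertices outside $A$ contribute $O(m^2/\theta^3)$ pairs. Let $f(b)$ be the number of free edges from $b$ to $A$, and call $b$ *crowded* if $f(b)>1+4|A|/\theta$. For $a\in A$,
$$\sum_{b:\ ab\text{ free}}(f(b)-1)\le|A|-1,$$
because counting a vertex twice would give a four-cycle through a free edge. So fewer than $\theta/4$ of these vertices $b$ are crowded.

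Let $X(a)$ be the union of the neighborhoods of the uncrowded vertices $b$ with $ab$ free. Then
$$\sum_{a\in A}|X(a)|\le\sum_{b\text{ uncrowded}}f(b)\deg(b)\le2m\left(1+\frac{4|A|}\theta\right). \tag{3}$$
Each partner of $a$ has free edges to at least $\theta/4$ vertices of $X(a)$, and two partners share at most one such vertex. Any $k\le\lceil\theta/4\rceil$ partners thus cover at least $k\theta/4-\binom k2\ge k\theta/8$ vertices of $X(a)$. It follows that
$$|X(a)|<\theta^2/32\quad\Longrightarrow\quad a\text{ has at most }8|X(a)|/\theta\text{ partners}. \tag{4}$$

If $|A|\ge\theta$, then (3) gives some $a\in A$ with $|X(a)|\le10m/\theta<\theta^2/32$. By (4), this contradicts the definition of $A$. Hence $|A|<\theta$, and $\sum_{a\in A}|X(a)|\le10m$.

The vertices of $A$ covered by (4) have at most $80m/\theta$ partners in total. There are at most $320m/\theta^2$ other vertices in $A$, each with at most $4m/\theta$ partners. This proves (2). ∎

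### 3.2 The algorithm

For $p\in\{1,\frac12,\frac14,\dots,\frac1g\}$, the experiment **Stars**$(p)$ uses independent coins. Each vertex has a *center coin* that is heads with probability $p$. Each directed edge has an *edge coin* that is heads with probability $1/(gp)$. The directed edge $(v,u)$ is *selected* if its coin and the center coin of $v$ are both heads. This has probability $1/g$.

Let $\Gamma=(\log m/\epsilon)^{\kappa}$ for a sufficiently large absolute constant $\kappa$, and let $\pi=1/(\Gamma\tilde t)$.

Each sampler below associates *shared coins* with a tuple $(a,b,c,d)$. If these are all heads with probability $\pi_0$, the tuple also gets an independent *private coin* that is heads with probability $\pi/\pi_0$. The tuple is *lit* if all its coins are heads, which has probability exactly $\pi$. Samplers with $\pi_0<\pi$ are not used.

> **Two-Stars**$(p_1,p_2)$
>
> 1. Run Stars$(p_1)$ and Stars$(p_2)$ independently.
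> 2. The shared coins of an ordered cycle $(a,b,c,d)$ are those of $a,(a,b),(a,d)$ in the first experiment and those of $c,(c,b),(c,d)$ in the second.
> 3. Output the lexicographically first lit ordered cycle, if any.

> **Close-Path**$(p)$
>
> 1. Run Stars$(p)$ and Stars$(1/g)$ independently. In the second experiment every edge at a center is selected. Put $\rho=1/(g^2p)$.
> 2. The shared coins of a 3-path $(a,b,c,d)$ are those of $a,(a,b)$ in the first experiment and that of $c$ in the second. The path is *sampled* if these are heads.
> 3. A pair $(a,d)$ *passes* if at least $\max\{\ell,6\theta\rho\}$ internally disjoint sampled paths lead from $a$ to $d$.
> 4. Query each passing pair that is joined by a lit path. Output the lexicographically first lit path that is found to be an ordered cycle, if any.

Let $S=O(\log^2m)$ be the number of samplers, over all parameter values. The *work* of a run is the number of selected edges plus the number of pairs to be queried. It is a function of the coins. A run whose work exceeds
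$$Q=\frac{S\,\Gamma m}{\epsilon g}$$
*aborts* and outputs nothing.

**Claim 3.4.** Each sampler can be run with $O(Q)$ expected queries. The same holds conditioned on a given ordered cycle being lit.

The proof is in Appendix A.1.

> **Approx-Four-Cycles**$(\tilde t,\epsilon)$
>
> 1. For $i=1,\dots,R$, where $R=\Theta(S\Gamma\log m/\epsilon^2)$:
>    - Run a uniformly random sampler. If it outputs nothing, set $Y_i=0$.
>    - If it outputs an ordering of a cycle $Z$, compute $\hat s=$ Test-Cycle$(Z)$ and set $Y_i=1/\bigl(8\pi\max\{\hat s,\frac1{16S}\}\bigr)$.
> 2. Return $\hat t=\frac1R\sum_iY_i$.

> **Test-Cycle**$(Z)$
>
> 1. Repeat $\Theta(S^2\log(Rm)/\epsilon^2)$ times: choose a uniformly random sampler and a uniformly random ordering $C$ of $Z$, and run the sampler conditioned on $C$ being lit.
> 2. Return the fraction of runs that output their chosen $C$.

**Theorem 3.5.** Approx-Four-Cycles makes $O^*(m/g)$ expected queries. With probability at least $1-m^{-3}$, both of the following hold.

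- $\hat t\le(1+O(\epsilon))\max\{t,\tilde t\}$.
- If the guess is accurate, then $\hat t\in(1\pm O(\epsilon))t$.

### 3.3 Analyzing the samplers

Throughout this subsection the guess is accurate.

**Claim 3.6.** Every sampler has expected work $O(m/g)$.

*Proof.* The expected number of selected edges is $4m/g$. It remains to count the pair queries of Close-Path.

Condition on the center coin of $a$ being heads. Internally disjoint 3-paths from $a$ to $d$ are then sampled independently, each with probability $\rho$. Put $k=\lceil\max\{\ell,6\theta\rho\}\rceil$. A pair that is not $\theta$-rich passes with probability at most $(e\theta\rho/k)^k\le2^{-\ell}$. There are at most $(2m)^2$ pairs of non-isolated vertices, so these pairs contribute at most one query in expectation.

A rich pair is queried only if one of its paths is lit. By Lemma 3.3, the expected number of such paths is
$$\pi\cdot O(m^{4/3}+mt/\theta)=O(m^{4/3}/\tilde t+m/\theta)=O(m/g).\qquad∎$$

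**Claim 3.7.** Every typical cycle has an ordering $C=(a,b,c,d)$ and a sampler for which the following holds. Conditioned on $C$ being lit, another ordered cycle is lit with probability at most $1/8$. If the sampler is Close-Path, then $(a,d)$ passes with conditional probability at least $7/8$.

*Proof.* For a subset $J$ of the shared coins of $C$, let $\pi_J$ be the probability that all coins of $J$ are heads. Let $N_J$ count the ordered cycles, including $C$, whose shared coins meet those of $C$ in exactly $J$. It suffices to arrange that
$$N_J\lesssim t\,\pi_J\qquad\text{for every }J, \tag{5}$$
with a hidden factor independent of $\Gamma$. Indeed, for large $\kappa$, taking $J$ to be all the shared coins gives $\pi_0\ge\pi$, so the sampler is used. The conditional expected number of other lit cycles is then at most $\sum_JN_J\pi/\pi_J\le1/8$.

The case $J=\emptyset$ of (5) is immediate. Write $x=\operatorname{cod}(a,c)$ and $y=\operatorname{cod}(b,d)$.

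*Cycles without a heavy edge.* We use Two-Stars. Up to exchanging the roles of $a$ and $c$, the nonempty sets $J$ with $N_J>0$ are as follows.

| Coins in $J$ | $N_J$ | $\pi_J$ |
|---|---|---|
| $a$ | $O(t\mu(a))$ | $p_1$ |
| $a$ and one of its edges | $O(\tau)$ | $1/g$ |
| $a$ and both of its edges | $O(y)$ | $1/(g^2p_1)$ |
| $a,c$ | $O(x^2)$ | $p_1p_2$ |
| $a,c$ and their edges to one of $b,d$ | $O(x)$ | $1/g^2$ |
| all | $2$ | $1/(g^4p_1p_2)$ |

Choose $p_1$ within a factor two of $\max\{\mu(a),x/\sqrt t,1/g\}$. Choose $p_2$ in the same way with $\mu(c)$ in place of $\mu(a)$. Rows 1, 2 and 4 then satisfy (5).

Row 3 asks for $p_iy\lesssim t/g^2$. This holds because $\mu(a)y$, $\mu(c)y$ and $xy/\sqrt t$ are all $\lesssim1$ by (1), while $y/g\le2\sqrt t/g\le2t/g^2$.

For the last two rows, we must choose the ordering so that
$$x\lesssim t/g^2\qquad\text{and}\qquad p_1p_2\lesssim t/g^4. \tag{6}$$

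Suppose first that all four vertices have $\mu\le t^{-1/8}$. Order the cycle so that $x\le y$. Then $x\lesssim t^{1/4}\le t/g^2$. By (1), each of
$$\mu(a)\mu(c),\qquad \mu(a)x/\sqrt t,\qquad \mu(c)x/\sqrt t,\qquad x^2/t$$
is $\lesssim t^{-1/2}\le t/g^4$. The products in $p_1p_2$ that involve $1/g$ are $\lesssim\max\{t^{-1/8},1/g\}/g\le t/g^4$. So (6) holds.

Otherwise, order the cycle so that $\mu(b)>t^{-1/8}$. Then (1) gives $x\lesssim t^{1/8}$. Since $ab$ and $bc$ are not heavy, it also gives $\mu(a),\mu(c)\lesssim t^{1/8}/g$. Moreover, $x/\sqrt t\lesssim t^{-3/8}\le1/g$. Hence $p_1p_2\lesssim t^{1/4}/g^2\le t/g^4$, and again (6) holds.

*Cycles with a heavy edge.* Order the cycle so that the heavy edge is $ad$ and $\mu(a)\le\mu(d)$. By typicality, $a$ and $d$ are joined by $k$ internally disjoint 3-paths, where
$$k\ge\epsilon\,t(ad)/8\ge\max\{12\theta,4\ell g\}.$$
Use Close-Path$(p)$, where $p$ is the largest power of two not exceeding $\min\{1,k/(4\ell g^2)\}$. Then $p\ge1/g$ and $k\rho\ge\max\{4\ell,12\theta\rho\}$.

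Conditioned on $C$ being lit, the $k$ paths are sampled independently, each with probability at least $\rho$. By Chernoff's bound, the pair passes with probability at least $1-e^{-\ell/2}\ge7/8$.

It remains to check (5).

- Suppose $J$ contains only $a$. Since $t\cdot t(ad)\ge t^2/g\ge g^4$, (1) gives $\mu(a)\lesssim\sqrt{t(ad)/t}\le t(ad)/g^2$. Thus $\mu(a)\lesssim p$.
- Suppose $J$ consists of $a$ and $(a,b)$. Then $N_J\le t(ab)\le\tau\lesssim t/g$.
- Suppose $J$ contains only $c$. The cycle is narrow, so (1) gives $\mu(c)\lesssim1/t(ad)\le1/g$.
- Suppose $J$ contains both $a$ and $c$. Then $N_J\le x^2\le1/\epsilon^2$ and $\pi_J\ge1/g^2\ge1/t$. ∎

### 3.4 Correctness of Approx-Four-Cycles

*Proof of Theorem 3.5.* The algorithm makes $O^*(1)$ runs, so the query bound follows from Claim 3.4.

For a cycle $Z$, let $s(Z)$ be the average of $\Pr[\text{output }C\mid C\text{ lit}]$ over the $S$ samplers and the eight orderings $C$ of $Z$. A random sampler outputs an ordering of $Z$ with probability exactly $8\pi s(Z)$.

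Put $s_0=1/(16S)$. By Hoeffding's inequality, with probability at least $1-m^{-4}$ all calls to Test-Cycle have additive error at most $\epsilon s_0$. On this event, replacing $\hat s$ by $s(Z)$ changes each $Y_i$ by a factor $1\pm O(\epsilon)$. After this replacement the $Y_i$ are independent, lie in $[0,2S\Gamma\tilde t]$, and have mean
$$\sum_Z\frac{s(Z)}{\max\{s(Z),s_0\}}\le t. \tag{7}$$
By Chernoff's bound, their average is within $\epsilon\max\{t,\tilde t\}$ of this mean with probability at least $1-m^{-4}$. This proves the first item.

For the second item, it suffices to show that $s(Z)\ge s_0$ for all but $O(\epsilon t)$ cycles. Fix a sampler. The events "$C$ is the only lit ordered cycle" are disjoint. By Claim 3.6 and Markov's inequality,
$$\pi\sum_C\Pr[C\text{ is the only lit ordered cycle and the run aborts}\mid C\text{ lit}]\le\Pr[\text{abort}]=O(\epsilon\pi t/S).$$
Over all $S$ samplers, only $O(\epsilon t)$ cycles therefore have an ordering for which this conditional probability exceeds $1/4$.

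Let $Z$ be any other typical cycle, and take the ordering $C$ and the sampler from Claim 3.7. Conditioned on being lit, $C$ is output with probability at least $1-\frac18-\frac18-\frac14=\frac12$. Hence $s(Z)\ge s_0$, and the mean in (7) is at least $(1-O(\epsilon))t$. ∎

### 3.5 Searching for an accurate guess

*Proof of Theorem 1.1.* Decrease the accuracy parameter by a constant factor so that the $O(\epsilon)$ terms in Theorem 3.5 are at most the required $\epsilon$. Run Approx-Four-Cycles with $\tilde t=m^2,m^2/2,\dots$, and return the first estimate with $\hat t\ge2\tilde t$. If a guess has $g<2$, instead sample edges until all $m$ have been seen, and count exactly. This takes $O(m\log m)$ expected queries.

With probability $1-O(m^{-2})$, all runs satisfy Theorem 3.5. Then no guess $\tilde t>t$ is accepted. The first guess $\tilde t\le t/4$ is accurate, so the search ends there at the latest, with a correct answer.

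Each guess above $t/8$ costs at most the claimed bound. This includes a guess with $g<2$, since then the claimed bound is $\Omega(m)$. Later guesses are reached with probability $O(m^{-2})$ and cost $O^*(m)$ in total. ∎

## 4 Lower Bounds for Four-Cycle Counting

We construct pairs of distributions on bipartite graphs with the same numbers of vertices and edges. Graphs from the first have no four-cycles, and graphs from the second have at least $9t$. It suffices to show that $q$ queries cannot distinguish the two with advantage more than $1/5$.

To see this, add to both a disjoint $K_{2,z}$ with $\binom z2\in[t,3t]$. The counts now differ by a factor of at least four, so a $(1\pm\frac12)$-estimate separates them. If the algorithm used at most $q/10$ expected queries on every graph of the first kind, stopping it after $q$ queries would give advantage at least $\frac13-\frac1{10}>\frac15$.

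### 4.1 The $\Omega(\min\{m,m^{4/3}/t\})$ lower bound

*Proof of Theorem 1.2 for $t\le m^{8/15}$.* Let $G_0$ be the incidence graph of the projective plane over a prime field, with degree $D=\Theta(m^{1/3})$. It has $\Theta(m)$ edges and no four-cycles. Each non-incident point and line are joined by $D$ internally disjoint 3-paths.

Let $k=\lceil9t/(D-2)\rceil=o(D)$. Greedily choose an induced matching with $2k$ edges. This is possible because each chosen edge excludes $O(D^2)$ others. Group the matching into pairs, and replace each pair $a_1b_1,a_2b_2$ by $a_1b_2,a_2b_1$, using the same positions in the adjacency lists.

The matching is induced, so at least $D-2$ of the 3-paths between the ends of each new edge survive. The new graph therefore has at least $9t$ four-cycles.

For the second distribution, apply this modification to the image of the matching under a uniformly random collineation. Collineations act transitively on incident point-line pairs, and also on non-incident pairs. Thus any fixed pair changes its status with probability $O(k/m)$.

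Run the algorithm on $G_0$, and couple edge samples by a bijection between removed and added edges. The run on the modified graph is identical unless a query or its answer involves a changed pair. With $q$ queries this has probability $O(qk/m)$. Hence $\Omega(m/k)=\Omega(\min\{m,m^{4/3}/t\})$ queries are needed. ∎

### 4.2 The $\Omega^*(\min\{m/t^{3/8},m^{4/3}/t^{5/6}\})$ lower bound

Now let $m^{8/15}\le t\le m^{1-\delta}$. The notation in this subsection is independent of Section 3. Set
$$L=\log m,\quad y=\lceil4t^{1/4}\rceil,\quad K=\frac{\min\{\sqrt y,\,(m/y^4)^{1/3}\}}{L^4}\ge1,\quad D=\lceil yL^2\sqrt K\rceil.$$
Increase $m$ by less than $D$ so that $m=nD$ for an integer $n$. Put
$$q=\left\lfloor \frac{Km}{y^2}\right\rfloor,\qquad \alpha=\frac yn,\qquad \eta=\frac yD,\qquad J=KL,\qquad \beta=\frac{D^4+q}m.$$
The required lower bound is $\Omega(q)$. We have $\alpha\eta q\le K$, and direct substitution shows that
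$$\frac{J^2}y,\qquad J\beta,\qquad K\eta^2L^3,\qquad \frac qn,\qquad \frac{Dy^2}n\qquad\text{are all }o(1). \tag{8}$$

#### 4.2.1 The two distributions

There are $n$ vertices on each side. Each vertex has $D$ *slots*, which are the positions in its adjacency list. A *configuration* is a perfect matching between left and right slots. It is *good* if its graph has no parallel edges and no four-cycles. Good configurations exist: since $n\gg D^3$, we can greedily choose $D$ elements of $\mathbb Z_n$ with distinct differences and take their bipartite Cayley graph.

The first distribution is a uniformly random good configuration $M$.

For the second, also choose an independent random *block* $B$. Choose an ordered list of $y$ distinct vertices on each side. At each chosen vertex, independently assign distinct random slots to the $y$ positions of the opposite list. This defines $y^2$ slot pairs that form a $K_{y,y}$.

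To plant the block, take each $ss'\in B$ and replace the edges $sr',rs'$ of $M$ by $ss'$ and the *replacement edge* $rr'$. Planting *succeeds* if no edge of $M$ joins two block vertices and the resulting graph is simple. The second distribution is the result conditioned on success. It has at least $\binom y2^2\ge9t$ four-cycles.

We let the algorithm know the bipartition and learn both slots of every edge it finds. Degree queries are useless, and an edge sample is a neighbor query at a random slot. Whenever a vertex has appeared in $D$ pair queries, we query all its slots. This at most triples the number of queries.

It therefore suffices to consider a deterministic algorithm that makes at most $q$ queries, never asks for recorded information, and uses each vertex in at most $D$ pair queries.

Its transcript is described by $H=(E,N)$, where $E$ is the set of slot pairs found and $N$ is the set of vertex pairs whose queries were negative. A simple configuration produces this transcript exactly when it *satisfies* $(E,N)$, meaning that it contains $E$ and joins no pair of $N$. We also view $E\cup N$ as a graph on the vertices. Let $P_0(H)$ and $P_1(H)$ be the transcript probabilities under the two distributions.

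**Claim 4.1.** Let $(E,N)$ be constraints satisfied by some good configuration, with $|E|=O(q)$ and every vertex in at most $D$ pairs of $N$. Let $s,s'$ be slots on opposite sides that are not used by $E$. Then
$$\Pr[ss'\in M\mid M\text{ satisfies }(E,N)]\le\frac{1+O(\beta)}m.$$
If the vertices of $s,s'$ have distance more than three in $E\cup N$, this probability is also at least $(1-O(\beta))/m$.

The proof is in Appendix A.2. In particular, an unused slot leads to a specified vertex with conditional probability at most $2/n$. A specified vertex pair not joined in $E$ is adjacent with conditional probability at most $2D/n$.

#### 4.2.2 Percolation on the transcript

Given $H$, declare each edge of $E$ *open* independently with probability $\eta$. A *cluster* is a component of the open graph that has at least one edge. It is *bad* if it contains a path of length at least three whose ends form a pair of $E\cup N$. In particular, a cluster containing a cycle is bad. Let $\nu(H)$ be the expected number of bad clusters.

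**Claim 4.2.** $\mathbb E_{H\sim P_0}[\min\{1,\alpha\nu(H)\}]=o(1)$.

*Proof.* Direct each edge found by a neighbor query from the queried vertex to the answer, and let $i(v)$ be the in-degree of $v$. By Claim 4.1,
$$\mathbb E\sum_v\binom{i(v)}2\le\frac{q^2}n,$$
and the expected number of positive pair queries is at most $2qD/n$. For $\Delta=\lceil\log n\rceil$, we also have $\Pr[i(v)\ge\Delta]\le(2q/n)^\Delta\le n^{-2}$. We may therefore ignore transcripts with an in-degree above $\Delta$.

Consider a path witnessing that a cluster is bad. There are three possibilities.

- The path contains an edge found by a pair query.
- The path contains a vertex with two incoming path edges.
- The path consists of two directed paths, possibly one empty, leaving a common source.

For given ends there are at most $(j+1)\Delta^j$ paths of the last kind with length $j$, as one sees by following edges backwards from both ends. The expectation in the claim is thus at most
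$$o(1)+\alpha\left(\frac{2qD}n+\frac{\eta^2q^2}n+q\sum_{j\ge3}(j+1)(\eta\Delta)^j\right)=o(1)+O\!\left(\frac{yD}n+\frac{K^2}y+K\eta^2L^3\right).$$
This is $o(1)$ by (8). ∎

#### 4.2.3 Comparing transcript probabilities

**Claim 4.3.** Uniformly over transcripts with $P_0(H)>0$,
$$P_1(H)\ge\bigl(1-o(1)-\alpha\nu(H)\bigr)P_0(H).$$

*Proof.* We bound from below the probability that planting succeeds and produces $H$. Conditioning on success only increases it.

Let $h=|E|$, and let $h_v$ be the degree of $v$ in $E$. Let $a_v$ be the probability that $y$ distinct random slots of $v$ include a slot used by $E$. Put $A=\sum_va_v$. Since $a_v\le\eta h_v$, we have $A/n\le2K/y$.

Suppose $v$ is a block vertex with $h_v\le D/2$. Prescribe $f$ of its slots in $E$ for $f$ specified block edges. The probability that these slots are assigned as prescribed, and that its other slots in $E$ are avoided, is
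$$\frac{(D-y)_{h_v-f}}{(D)_{h_v}}\ge D^{-f}(1-\eta)^{h_v-f}e^{-O(\eta h_v^2/D)}. \tag{9}$$
Here $(z)_j$ is the falling factorial. Taking $f=0$, and using that $ze^{-z}$ is bounded, gives
$$a_v\le1-(1-\eta)^{h_v}+O(h_v/D). \tag{10}$$
Inequality (10) is trivial when $h_v>D/2$.

For $F\subseteq E$, let $W$ be the set of its endpoints, let $c(F)$ be its number of components, and let $\Lambda=\sum_{v\in W}h_v$. Call $F$ *admissible* if it is a forest, $|F|\le J$, $\Lambda\le J/\eta$, and no pair of $(E\setminus F)\cup N$ lies inside $W$. Define
$$\omega(F)=\alpha^{c(F)}\eta^{|F|}(1-\eta)^{\Lambda-2|F|}.$$

**Step 1: Specifying the block edges and replacement edges in $E$.** Fix an admissible $F$ and a set $R\subseteq E$ of $j\le J$ edges that do not touch $W$. We consider outcomes in which the edges of $F$ are block edges, those of $R$ are replacement edges, and the rest of $E$ comes from $M$.

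Give the vertices of $W$ positions in the block lists. For each edge of $R$, reserve one further position on each side, with all positions distinct. The block edge between these two positions is to cause that replacement. Since $J^2=o(y)$, there are $(1-o(1))y^{|W|+2j}$ such placements.

Fix one placement. By (9) and $\eta\Lambda^2/D\le J^2/y$, the vertices of $W$ receive their positions, and use exactly the prescribed slots of $E$, with probability at least
$$(1-o(1))\,n^{-|W|}D^{-2|F|}(1-\eta)^{\Lambda-2|F|}.$$

For a given block, define $E^*$ by deleting $F\cup R$ from $E$, and adding $sr'$ and $rs'$ whenever $rr'\in R$ is assigned to the block edge $ss'$.

Expose the remaining block vertices one at a time, together with their slots. We require three things of each.

- Its block slots avoid the slots of $E$.
- It is not an endpoint of $R$, and is not adjacent in $E\cup N$ to an earlier block vertex. This excludes $O(Dy)$ vertices.
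- If it occupies a reserved position, its new edge in $E^*$ joins vertices at distance more than three in $E\cup N$ together with the new edges chosen so far. This excludes $O(D^3)$ vertices.

A draw fails with probability at most the sum of $a_v$ over its side plus the number of excluded vertices, divided by $n-y$. All draws therefore succeed with probability at least
$$\exp\left(-\alpha A-O\!\left(\frac{K^2}y+\frac{Dy^2}n+\frac{JD^3}n\right)\right)=(1-o(1))e^{-\alpha A}.$$

Fix such a block. Apply Claim 4.1 to each of the $|F|+j$ deleted edges, and then to each of the $2j$ added edges. Since $J\beta=o(1)$,
$$\Pr[M\text{ satisfies }(E^*,N)]\ge(1-o(1))\,m^{|F|-j}P_0(H).$$

Condition on this event. No edge of $E^*$ joins two block vertices. By Claim 4.1, another edge of $M$ joins two block vertices, or the ends of an edge of $R$, with probability $O(y^2D/n)$.

Each block edge not assigned to $R$ has both slots unused by $E^*$. By repeated use of Claim 4.1, its replacement edge falls on a pair of $E\cup N$ with probability $O(q/n^2)$. It is parallel to a further edge of $M$ with probability $O(D/n)$, and to another such replacement edge with probability $O(y^2/n^2)$. Summed over the $y^2$ block edges, these probabilities are $o(1)$. So, with conditional probability $1-o(1)$, planting succeeds and produces $H$.

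Now use $|W|=|F|+c(F)$ and $\alpha m/D^2=\eta$. The outcomes counted for $(F,R)$ have total probability at least
$$(1-o(1))\,P_0(H)\,e^{-\alpha A}\,\omega(F)\,(y^2/m)^j. \tag{11}$$
No outcome is counted twice. Indeed, $(M,B)$ determines $F=E\cap B$, the set $R=E\setminus(F\cup M)$, and the placement.

**Step 2: Summing over $R$.** The number of edges of $E$ that do not touch $W$ is some $h'\ge h-J/\eta$. Since $h'y^2/m\le K$, Markov's inequality for the binomial distribution gives
$$\sum_{j\le J}\binom{h'}j\left(\frac{y^2}m\right)^j\ge\left(1-\frac KJ\right)\left(1+\frac{y^2}m\right)^{h'}\ge(1-o(1))e^{\alpha\eta h}.$$
Together with (11), this yields
$$\frac{P_1(H)}{P_0(H)}\ge(1-o(1))\,e^{-\alpha(A-\eta h)}\sum_{F\text{ admissible}}\omega(F). \tag{12}$$

**Step 3: Summing over $F$.** Perform the percolation, and let $Z$ be the number of clusters. Keep each cluster independently with probability $\alpha/(1+\alpha)$, and let $\mathbf F$ be the union of the kept clusters.

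For admissible $F$, the probability that all its components are clusters is $\eta^{|F|}(1-\eta)^{\Lambda-2|F|}$. Hence
$$\sum_{F\text{ admissible}}\omega(F)=\mathbb E\left[(1+\alpha)^Z\,\mathbf 1\{\mathbf F\text{ is admissible}\}\right]. \tag{13}$$

We have $\mathbb E|\mathbf F|\le K$ and $\mathbb E\Lambda\le2K/\eta$, so the two size conditions fail with probability $O(1/L)$. A pair of $E\cup N$ joins two different kept clusters with probability at most $\alpha^2q=o(1)$. A bad cluster is kept with probability at most $\alpha\nu(H)$. If none of these events occurs, then $\mathbf F$ is admissible.

Finally, $Z$ is at least the number of vertices with an open edge minus the number of open edges. By (10),
$$\alpha\,\mathbb EZ\ge\alpha(A-\eta h)-O(\alpha q/D)=\alpha(A-\eta h)-o(1).$$
Changing the state of one edge changes $Z$ by at most one. The Efron–Stein inequality therefore gives $\operatorname{Var}(\alpha Z)\le\alpha^2q=o(1)$. Thus, with probability $1-o(1)$,
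$$(1+\alpha)^Z\ge e^{\alpha Z-\alpha^2q}\ge(1-o(1))e^{\alpha(A-\eta h)}.$$
Substituting into (13) and (12) proves the claim. ∎

*Proof of Theorem 1.2 for $t\ge m^{8/15}$.* By Claims 4.2 and 4.3, the total variation distance between the transcript distributions is
$$\sum_H\bigl(P_0(H)-P_1(H)\bigr)_+\le o(1)+\mathbb E_{H\sim P_0}[\min\{1,\alpha\nu(H)\}]=o(1).$$
So $\Omega(q)$ queries are necessary, and $q=\Omega^*(\min\{m/t^{3/8},m^{4/3}/t^{5/6}\})$. ∎

## A Deferred Proofs

### A.1 Implementing the samplers

*Proof of Claim 3.4.* Put $r=1/(gp)$. In Stars$(p)$, a vertex $v$ has a selected outgoing edge with probability
$$\lambda_v=p\left(1-(1-r)^{\deg(v)}\right).$$
Draw a Poisson number of edge samples with mean $2m\ln\frac g{g-1}=O(m/g)$, and orient each at random. This marks every directed edge independently with probability $1/g$. So $v$ has a marked outgoing edge with probability $\lambda'_v=1-(1-pr)^{\deg(v)}$. By concavity of $z\mapsto1-(1-z)^{\deg(v)}$, we have $\lambda'_v\ge\lambda_v$.

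Query the degree of each such vertex, and retain it with probability $\lambda_v/\lambda'_v$. For a retained vertex, toss the coins of its adjacency-list positions conditioned on at least one head, and query the positions that came up heads. The selected edges have exactly the required distribution.

All coins are independent, so conditioning on a cycle being lit simply fixes its coins to heads. For a vertex whose center coin is fixed, ignore the procedure above. Instead, toss its edge coins directly, query the heads, and add the forced edges, whose ends are known.

Private coins are needed only for tuples visible in the selected edges. We abort as soon as the work is seen to exceed $Q$. The expected number of queries is $O(m/g+Q)=O(Q)$. ∎

### A.2 Conditional edge probabilities

*Proof of Claim 4.1.* Split the good configurations satisfying $(E,N)$ into $\Omega_1$, those containing $ss'$, and $\Omega_0$, the rest. Relate $M_0\in\Omega_0$ to $M_1\in\Omega_1$ if they differ by an exchange
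$$\{sr',\,rs',\,ww'\}\subseteq M_0\quad\longleftrightarrow\quad\{ss',\,rw',\,wr'\}\subseteq M_1.$$
Each $M_0$ has at most $m$ relatives, and each $M_1$ has at most $m^2$.

An exchange preserves goodness and the constraints if two conditions hold.

- The three removed edges lie outside $E$ and form an induced matching.
- The ends of each new edge do not form a pair of $N$, and have distance more than three in the old graph.

Indeed, the second condition excludes parallel edges and four-cycles with one new edge. The first excludes four-cycles with two new edges.

A configuration together with $N$ has maximum degree at most $2D$. So only $O(D^4)$ of its edges have an end within distance three of a given edge in this union. From $M_1$, we may choose $rw'$ and $wr'$ to be any edges outside $E$ that are at distance more than three from $ss'$ and from each other. This gives $(1-O(\beta))m^2$ relatives. Hence
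$$(1-O(\beta))m^2|\Omega_1|\le m|\Omega_0|,$$
which proves the upper bound.

For the lower bound, let $u,v$ be the vertices of $s,s'$. By assumption, every path of length one or three between them uses an edge outside $E$. Give weight $1$ to vertex pairs joined in $E$, and weight $2D/n$ to all other pairs on opposite sides. By repeated use of the upper bound, the probability of a path is at most the product of its weights. The total weight at a vertex is at most $3D$. So $u,v$ are within distance three in $M$ with conditional probability at most
$$\frac{2D}n+3(3D)^2\,\frac{2D}n=O(\beta).$$

Every other configuration lies in $\Omega_0$, and in it the edges $sr',rs'$ form an induced matching. Choosing $ww'$ outside $E$ and at distance more than three from both, in the union with $N$, gives $(1-O(\beta))m$ relatives. Therefore
$$m^2|\Omega_1|\ge(1-O(\beta))\,m\,(|\Omega_0|+|\Omega_1|),$$
as required. ∎
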